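\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\del}{\mathsf{Del}}
\newcommand{\delsave}{\mathsf{DelSave}}
\DeclareMathOperator{\cost}{cost}

\title{Local Weak Degeneracy of Planar Graphs with Fewer Colours\\ and Exponential Availability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davies and Smith-Roberge proved that a planar graph is weakly $f$-degenerate whenever $f(v)\ge\max\{7-g(v),2\}$, where $g(v)$ is the length of a shortest cycle through $v$. They conjectured that this can be certified by a sequence of operations whose average availability is bounded away from one. We prove their conjecture, and we do so for a smaller function: the value $4$, which they require on every triangle, is needed only at the ends of edges that lie in both a triangle and a $4$-cycle. In particular, planar graphs have exponentially many local girth correspondence colourings. For the constant function $4$ we obtain average availability $5^{1/12}$, improving the recent bound $2^{1/7}$ of Dvo\v{r}\'ak and Smith-Roberge.
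\end{abstract}

\section{Introduction}\label{sec:intro}

The number of colours that a planar graph needs depends on its short cycles. Thomassen proved that lists of size five always suffice~\cite{T94}, and that lists of size three suffice when the girth is at least five~\cite{T95,T03}. There are two classical ways to get by with lists of size four. One is to exclude triangles, and then Euler's formula is enough. The other is to exclude $4$-cycles, as was shown by Lam, Xu, and Liu~\cite{LXL}. In fact, it suffices that no triangle shares an edge with a $4$-cycle~\cite{BI,CCW}. Kim and Yu~\cite{KY} extended this last result to the correspondence colouring of Dvo\v{r}\'ak and Postle~\cite{DP}, in which each edge forbids an arbitrary matching of pairs of colours.

Postle and Smith-Roberge~\cite{PS22} discovered that the girth conditions can be imposed vertex by vertex. If $g(v)$ denotes the length of a shortest cycle through $v$, then lists of size $\max\{8-g(v),3\}$ suffice. Davies and Smith-Roberge~\cite{DS} lifted this theorem to the setting of weak degeneracy, a notion due to Bernshteyn and Lee~\cite{BL} which we now recall. All graphs are finite and simple.

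\begin{definition}
Let $G$ be a graph and $f:V(G)\to\mathbb N$ a function. We call $f(v)$ the \emph{value} of $v$. The operation $\del(v)$ removes $v$ and lowers the value of each neighbour of $v$ by one. For a neighbour $w$ of $v$, the operation $\delsave(v,w)$ does the same but leaves the value of $w$ unchanged, and we say that $v$ \emph{saves} $w$. An operation is \emph{legal} if no value becomes negative and, in the case of $\delsave(v,w)$, we have $f(v)>f(w)$. The graph $G$ is \emph{weakly $f$-degenerate} if some sequence of legal operations removes all of its vertices.

The \emph{availability} of $\del(v)$ is $f(v)+1$, and that of $\delsave(v,w)$ is $f(v)-f(w)$, where values are read when the operation is performed. The \emph{average availability} of a sequence is the geometric mean of the availabilities of its operations.
\end{definition}

The main theorem of~\cite{DS} says that a planar graph is weakly $f$-degenerate for every \emph{local girth function}, that is, whenever $f(v)\ge\max\{7-g(v),2\}$ for all $v$. This contains the earlier results of~\cite{BLS} for all planar graphs and of~\cite{HWWZZ} for girth five. Davies and Smith-Roberge conjectured that the sequence can always be chosen with average availability at least an absolute constant greater than one. Dvo\v{r}\'ak and Smith-Roberge~\cite{DvS} recently confirmed this for the constant function $4$, with the constant $2^{1/7}$.

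We prove the conjecture in full, and at the same time we lower the function.

\begin{definition}
A cycle is \emph{short} if it has length three or four. For a vertex $v$ of a graph $G$, let
\[
h_G(v)=\begin{cases}
2&\text{if $v$ lies on no short cycle,}\\
4&\text{if some edge at $v$ lies in both a triangle and a $4$-cycle,}\\
3&\text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{thm}\label{thm:main}
If $G$ is planar and $f\ge h_G$, then $G$ is weakly $f$-degenerate. Moreover, this is certified by a sequence of average availability at least $5^{1/138}$.
\end{thm}

Every local girth function is at least $h_G$. The inequality is strict at each vertex that lies in a triangle but has no edge in both a triangle and a $4$-cycle. Thus already the first sentence of Theorem~\ref{thm:main} strengthens the main theorems of~\cite{DS,PS22}, and it also contains the results of~\cite{LXL,BI,CCW,KY} quoted above. As far as we know, it is new even for list colouring.

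None of the three values of $h_G$ can be lowered. This is shown by long odd cycles and by Voigt's planar graphs: one is not $4$-list-colourable~\cite{V93}, and two are not $3$-list-colourable although they have no triangles~\cite{V95} or no $4$-cycles~\cite{V07}.

The availability of an operation is a lower bound on the number of ways to colour the removed vertex (see~\cite{DS}), so we obtain the following.

\begin{cor}
An $n$-vertex planar graph $G$ has at least $5^{n/138}$ colourings for every correspondence assignment in which each vertex $v$ has more than $h_G(v)$ colours.
\end{cor}

For the constant function $4$, the same induction improves the constant $2^{1/7}\approx1.104$ of~\cite{DvS}.

\begin{thm}\label{thm:four}
Every planar graph is weakly $4$-degenerate by a sequence of average availability at least $5^{1/12}\approx1.144$.
\end{thm}

Our proof is self-contained, but its framework comes from earlier work. As in~\cite{DS}, we precolour a path on at most four vertices, allow a few exceptional configurations, and track two kinds of boundary vertices of small value. These two kinds go back to Thomassen~\cite{T95,T03} and to Dvo\v{r}\'ak, Lidick\'y, and Mohar~\cite{DLM}, whose argument was adapted to weak degeneracy in~\cite{BLS}. The removal of a long boundary path is taken from~\cite{PS22,DS}, and the removal of the two inner vertices of a $5$-face from~\cite{T03,DS}.

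There are three new ingredients. First, we do not count available operations directly. Each save has a \emph{cost}, and we pay for it with the faces that the reduction destroys. Euler's formula then converts a cheap sequence into one of large availability. The conversion resembles the use of the Alon--F\"uredi theorem in~\cite{BGGSZ,DKM,PS23}, which counts list colourings and $3$-correspondence colourings with better constants but does not produce a sequence of operations. Second, we let interior vertices save boundary vertices, which replaces the reductions that would be too expensive. Third, an additional boundary condition, \ref{B4} below, controls the triangles that contain interior vertices of value three.

We do not expect our two constants to be optimal. We also leave open whether the set of vertices of value four can be shrunk further. A \emph{diamond} is a union of two triangles with a common edge.

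\begin{question}
Does Theorem~\ref{thm:main} remain true if $h_G(v)$ is lowered from $4$ to $3$ at the vertices that lie in no diamond?
\end{question}

\section{Preliminaries}\label{sec:prelim}

We write $v(G)$, $e(G)$, and $\kappa(G)$ for the numbers of vertices, edges, and components of $G$. The dimension of the cycle space is $\beta(G)=e(G)-v(G)+\kappa(G)$. If $G$ is a plane graph, then $\delta G$ is the boundary of its outer face. The vertices of $\delta G$ are \emph{outer} and the others are \emph{interior}.

A vertex $v$ is \emph{light} if $h_G(v)\le3$. We often use that a light vertex lies in no diamond, and that $h_H\le h_G$ for every subgraph $H$ of $G$.

\begin{definition}
The \emph{cost} of $\del(v)$ is $0$. The cost of $\delsave(v,w)$ is $f(w)$, except that it is $2/3$ when $f(w)=1$ and $f(v)\ge3$. We write $\cost(G,f)$ for the least total cost of a legal sequence that removes all vertices. It is infinite if there is no such sequence or if $f$ takes a negative value.
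\end{definition}

The first part of the next lemma is the monotonicity argument of~\cite{BL}; see also~\cite{DvS}.

\begin{lemma}\label{lem:mono}
Let $G$ be a graph and $f:V(G)\to\mathbb Z$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item If $f'\ge f$, then each legal sequence for $(G,f)$ yields one for $(G,f')$ in which no operation has larger cost or smaller availability.
\item If $S\subseteq V(G)$ and $f'(v)=f(v)-|N(v)\setminus S|$, then $\cost(G,f)\le\cost(G-S,f)+\cost(G[S],f')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), copy the sequence, but use $\del(v)$ in place of $\delsave(v,w)$ whenever the current value of $w$ is larger than in the original sequence. The inequality between the two functions is preserved at each step. For (ii), remove $G-S$ first.
\end{proof}

\begin{lemma}\label{lem:avail}
Let $f\le4$ and $\Phi=\sum_v f(v)-e(G)$. If a legal sequence of total cost $\gamma$ removes all vertices of $G$, then the product of its availabilities is at least $5^{(\Phi-\gamma)/4}$.
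\end{lemma}
\begin{proof}
Recompute $\Phi$ after each operation; at the end it is zero. Consider an operation of availability $a$, where $1\le a\le5$. If it is $\del(v)$, then $\Phi$ drops by $a-1$. If it is $\delsave(v,w)$, then $\Phi$ drops by $f(v)-1=a-1+f(w)$. So the drop exceeds the cost by $a-1$, or by $a-2/3$ with $a\in\{2,3\}$ when the cost is $2/3$. In each case the excess is at most $4\log_5a$. Now sum over the sequence.
\end{proof}

The following count is similar in spirit to one in~\cite{PS23}.

\begin{lemma}\label{lem:euler}
If a planar graph $G$ has $n_i$ vertices with $h_G=i$, then $e(G)\le\frac53n_2+\frac{15}7n_3+3n_4-\kappa(G)$.
\end{lemma}
\begin{proof}
Give an edge weight $\frac35$, $\frac7{15}$, or $\frac13$ according as the smaller value of $h_G$ at its ends is $2$, $3$, or $4$. We claim that every subgraph $H$ has weight at most $v(H)-\kappa(H)$. It suffices to check this for a block, and it is clear for an edge or a triangle. In a larger block, consider an edge between faces of lengths $\ell\le\ell'$. If $\ell\le4$, then $h_G\ge3$ at both ends. If $\ell=3$ and $\ell'\le4$, then $h_G=4$ at both ends. Hence its weight is at most $1-1/\ell-1/\ell'$. These numbers sum to $v(H)-2$ by Euler's formula, which proves the claim.

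Apply the claim to $G$ and to the subgraphs induced by $\{h_G\ge3\}$ and $\{h_G=4\}$. Adding the three inequalities with coefficients $\frac53$, $\frac{10}{21}$, and $\frac67$ counts each edge exactly once.
\end{proof}

We now describe the objects of our induction. A path is \emph{acceptable} if it has at most three vertices, or if it has four vertices and a light internal vertex. The empty path is allowed.

\begin{definition}
Consider a triple $K=(G,P,f)$, where $G$ is a plane graph, $P=u_1\dots u_k$ is an acceptable path in $\delta G$, and $f:V(G-P)\to\{1,2,3,4\}$. An \emph{$i$-vertex} is a vertex $v$ of $G-P$ with $f(v)=i$. A $2$-vertex is \emph{marked} if it lies in a triangle with an interior $3$-vertex. A \emph{clash} is one of the following:
\begin{enumerate}[label=\textup{(B\arabic*)},itemsep=0pt]
\item\label{B1} a $1$-vertex on a short cycle;
\item\label{B2} an edge joining two $1$-vertices;
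\item\label{B3} an edge that lies in a triangle and joins two $2$-vertices;
\item\label{B4} an edge joining a marked $2$-vertex to a $1$-vertex that has no neighbour in $P$.
\end{enumerate}
The triple $K$ is a \emph{canvas} if it has no clash and $f(v)\ge h_G(v)$ for every interior vertex $v$. It is \emph{full} if it has no $1$-vertex and all of its interior vertices are $4$-vertices. We set $f_K(v)=f(v)-|N(v)\cap V(P)|$ and $\cost(K)=\cost(G-P,f_K)$.
\end{definition}

\begin{definition}
An \emph{exceptional path} for $P$ is a path of one of the following types.
\begin{enumerate}[label=\textup{(X\arabic*)},itemsep=0pt]
\item\label{X1} $u_1bu_k$, where $b$ is a $2$-vertex adjacent to an internal vertex of $P$.
\item\label{X2} $u_1(b)a(b')u_4$, where $k=4$ and $a$ is a $1$-vertex. Each of $b$ and $b'$ may be absent. If present, $b$ is a $2$-vertex adjacent to $u_2$, and $b'$ is a $2$-vertex adjacent to $u_3$.
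\end{enumerate}
A canvas with no exceptional path is \emph{unexceptional}.
\end{definition}

Every vertex of a clash, and every internal vertex of an exceptional path, is a $1$-vertex or a $2$-vertex in a triangle. Hence it satisfies $f(v)<h_G(v)$. Note also that deleting vertices of $G-P$ creates no clash and no exceptional path.

Let $\iota(K)$ be the number of interior vertices and $\iota_3(K)$ the number of interior $3$-vertices. Define
\[
W_{\mathrm a}(K)=\frac{21\beta(G)+12\iota_3(K)}{46}\qquad\text{and}\qquad W_{\mathrm b}(K)=\frac23\,\iota(K).
\]

\begin{thm}\label{thm:inductive}
Let $K$ be an unexceptional canvas.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item We have $\cost(K)\le W_{\mathrm a}(K)$.
\item If $K$ is full, then $\cost(K)\le W_{\mathrm b}(K)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:four}]
Let $G$ be a plane graph on $n$ vertices. For Theorem~\ref{thm:main}, Lemma~\ref{lem:mono} lets us assume that $f=h_G$. Then $K=(G,\emptyset,f)$ is an unexceptional canvas. Put $M=\frac13n_2+\frac67n_3+n_4\ge n/3$. Lemma~\ref{lem:euler} gives $\Phi\ge M$ and $\beta(G)\le\frac23n_2+\frac87n_3+2n_4$. Therefore
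\[
\cost(K)\le\frac{14n_2+36n_3+42n_4}{46}=\frac{21}{23}M.
\]
By Lemma~\ref{lem:avail}, the product of the availabilities in a cheapest sequence is at least $5^{M/46}\ge5^{n/138}$.

For Theorem~\ref{thm:four}, the canvas $(G,\emptyset,4)$ is full, so its cost is at most $2n/3$. Since $\Phi\ge n$, the product is at least $5^{n/12}$.
\end{proof}

\section{Properties of a minimum counterexample to Theorem~\ref{thm:inductive}}\label{sec:properties}

Suppose that one of the two parts of Theorem~\ref{thm:inductive} fails, and let $W$ be the corresponding function $W_{\mathrm a}$ or $W_{\mathrm b}$. Let $K=(G,P,f)$ be a counterexample to that part which minimises $v(G-P)$, then $v(G)+e(G)$, and then $\sum_vf(v)$. In the case of part~(b), every canvas to which we apply minimality will be full: we only lower $f$ at vertices that are or become outer, and in that case never below two. Unless we say otherwise, the words \emph{interior}, \emph{outer}, \emph{light}, and \emph{$i$-vertex} refer to $K$.

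\begin{obs}\label{obs:basic}
The path $P$ is induced, $f\le3$ on the outer vertices, and $\deg(v)>f(v)$ for every $v\in V(G-P)$.
\end{obs}

Indeed, otherwise we could delete an edge, lower $f$, or remove $v$ last, using Lemma~\ref{lem:mono}. We call $v$ \emph{tight} if $\deg(v)=f(v)+1$.

\subsection{Chords and short cycles}

Let $S$ be a nonempty subset of $V(G-P)$ and $Q$ a path in $G-S$. Let $G_S$ consist of $G[S]$, the path $Q$, and the edges between them. Put $f_S(v)=f(v)-|N(v)\setminus V(G_S)|$ and $K_S=(G_S,Q,f_S)$.

\begin{lemma}\label{lem:pocket}
Suppose that $G_S\ne G$ and that $f_S=f$ on the interior vertices of $G_S$. Then $K_S$ is not an unexceptional canvas. In particular, if $Q$ is an acceptable path in $\delta G_S$ containing every vertex outside $S$ that has a neighbour in $S$, then $K_S$ has an exceptional path.
\end{lemma}
\begin{proof}
Otherwise minimality applies to both $K_S$ and $K-S=(G-S,P,f)$. The graphs $G_S$ and $G-S$ share only a path, so $\beta(G_S)+\beta(G-S)\le\beta(G)$. Their interior vertices form disjoint sets of interior vertices of $G$. By Lemma~\ref{lem:mono}, we get $\cost(K)\le W(K-S)+W(K_S)\le W(K)$, a contradiction.

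In the situation of the last sentence, $f_S=f$, and every vertex of $S$ with a neighbour in $P$ has one in $Q$. So $K_S$ is a canvas.
\end{proof}

We will repeatedly form triples $K'=(G',P',f')$ with $G'\subseteq G$, in which $f'$ arises from $f$ by letting vertices outside $G'$ \emph{hit} some of their neighbours. Each hit lowers $f$ by one. We call the hits \emph{mild} if the following conditions hold for the vertices of $G'-P'$.
\begin{itemize}[itemsep=0pt]
\item Each interior vertex is hit at most once, apart from some $4$-vertices that are hit twice.
\item No interior vertex that is hit twice is adjacent to another such vertex, or to an outer vertex in $G'-P'$.
\item Each outer vertex has $f'\ge1$, and $f'\ge2$ if it lies on a short cycle of $G$.
\end{itemize}

\begin{lemma}\label{lem:hits}
If the hits are mild, then every clash of $K'$ that contains an interior vertex is an edge $yz$ such that
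\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item every interior end of $yz$ is hit;
\item some interior end has $f\le3$, and so is light and is hit exactly once;
\item $yz$ lies in no $4$-cycle of $G$, and its ends have no common neighbour outside $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
No vertex with $f'=1$ lies on a short cycle of $G$, so the clash is an edge. Its ends have $f'<h_G$, which gives (i). By mildness some interior end $y$ is hit only once. Since $f'(y)\le2$, this gives (ii). If an end has $f'=1$, then (iii) is clear. Otherwise $yz$ lies in a triangle of $G'$. As $y$ is light, $yz$ lies in no $4$-cycle and in no second triangle.
\end{proof}

An edge of $G'-P'$ is \emph{critical} if both of its ends are interior and it satisfies (i)--(iii). By (iii), there is no critical edge when the vertices that hit interior vertices are pairwise adjacent.

A cycle is \emph{empty} if no vertex lies inside it.

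\begin{lemma}\label{lem:cycles}
Every short cycle is empty, and so is every $5$-cycle with a light vertex.
\end{lemma}
\begin{proof}
Suppose that the set $S$ of vertices inside such a cycle $Z$ is nonempty. Choose $s\in V(Z)$ so that $Q=Z-s$ is acceptable. In $K_S$ all hits come from $s$, and the vertices hit lie in $\delta G_S$. So $K_S$ is a canvas by Lemma~\ref{lem:hits}. Every vertex of an exceptional path of $K_S$ would be adjacent to $s$. Its internal vertices would then lie in diamonds and have $f_S=3$, which is impossible. This contradicts Lemma~\ref{lem:pocket}.
\end{proof}

\begin{lemma}\label{lem:2conn}
The graph $G$ is $2$-connected, every chord of $\delta G$ contains an internal vertex of $P$, and $k\ge3$.
\end{lemma}
\begin{proof}
If $k=0$, we may take an outer vertex as $P$, apply minimality, and remove that vertex first. So $k\ge1$. Lemma~\ref{lem:pocket} with $Q$ empty shows that $G$ is connected, and $v(G)\ge3$ by Observation~\ref{obs:basic}.

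Suppose that $z$ is a cutvertex. Lemma~\ref{lem:pocket} with $Q=z$ shows that each component of $G-z$ meets $P$. Hence $z$ is an internal vertex of $P$. Choose a component not contained in $P$. Let $S$ be its set of vertices outside $P$, and let $Q$ be its part of $P$ together with $z$. An exceptional path for $Q$ forces $v(Q)=3$ and $k=4$, and it puts both internal vertices of $P$ in a diamond. This is impossible, so $G$ is $2$-connected.

A chord with no internal vertex of $P$ has all of $P$ on one side, and the other side contradicts Lemma~\ref{lem:pocket}. Finally, suppose that $k\le2$, so that $\delta G$ has no chord. The vertex $v$ following $P$ on $\delta G$ has $f_K(v)\ge0$ by \ref{B1}. Adding $v$ to $P$ gives a canvas, and an exceptional path in it would give a chord. We may therefore apply minimality and remove $v$ first.
\end{proof}

Write $C$ for the cycle $\delta G$, and $C^\circ$ for the induced path from $u_1$ to $u_k$ obtained from $C$ by deleting the internal vertices of $P$.

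\begin{lemma}\label{lem:paths}
Let $Q\ne P$ be an acceptable path on three or four vertices that meets $C^\circ$ exactly in its ends. Let $Z$ be the subpath of $C^\circ$ with the same ends. Then $Q\cup Z$ is empty, and $Z$ is an edge or an exceptional path for $Q$.
\end{lemma}
\begin{proof}
If $Z$ is an edge, apply Lemma~\ref{lem:cycles}. Otherwise let $S$ consist of the internal vertices of $Z$ and the vertices inside $Q\cup Z$. By Lemma~\ref{lem:pocket}, $K_S$ has an exceptional path. Its internal vertices are outer, so they lie on $Z$. As $Z$ is induced, the exceptional path is $Z$. The edges from $Z$ to $Q$ divide the disc into parts bounded by short cycles and at most one $5$-cycle, which contains a $1$-vertex. These are empty by Lemma~\ref{lem:cycles}.
\end{proof}

\begin{lemma}\label{lem:chords}
The cycle $C$ has no chord.
\end{lemma}
\begin{proof}
Suppose that $v\in V(C-P)$ is adjacent to an internal vertex of $P$, and let $u_i$ and $u_j$ be the first and last such neighbours. Apply Lemma~\ref{lem:paths} to $u_1\dots u_iv$ and to $Q=vu_j\dots u_k$. Let $v^-$ and $v^+$ be the vertices before and after $v$ on $C^\circ$. By symmetry we may assume that $i=2$. Then $v^-$ is adjacent to $u_2$, and it is either $u_1$ or a $2$-vertex.

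If $j=3$, then $k=4$ and $u_2,u_3$ lie in a diamond. So $j=2$. Both sides of the chord are empty, so $\deg(v)=3$. Hence $f(v)=2$ by \ref{B1}, and $v^-=u_1$ by \ref{B3}.

Let $Z$ be the subpath of $C^\circ$ from $v$ to $u_k$. If $Z$ is an edge, then $u_1vu_k$ is exceptional for $P$. So $Z$ is exceptional for $Q$. By \ref{B3}, $v^+$ is not a $2$-vertex adjacent to $u_2$, and thus $k=4$. If $Z$ has type \ref{X2}, then adding $u_1$ to it gives an exceptional path for $P$. If $Z$ has type \ref{X1}, then $v^+$ is adjacent to $u_3$ and $u_4$. The edges $vu_2$ and $v^+u_3$ of the $4$-cycle $vv^+u_3u_2$ then lie in triangles, so $P$ is not acceptable.
\end{proof}

If $k=4$, we label $P$ so that $u_3$ is light. Let $v_0$ be the neighbour of $u_1$ on $C^\circ$ if this neighbour is a $1$-vertex, and let $v_0=u_1$ otherwise. Define $v_{m+1}$ in the same way from $u_k$, and let $v_0v_1\dots v_{m+1}$ be the resulting subpath of $C^\circ$. As $K$ is an unexceptional canvas, $m\ge1$ and $f(v_1),f(v_m)\ge2$. No $1$-vertex among $v_1,\dots,v_m$ has a neighbour in $P$.

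\begin{cor}\label{cor:nbrs}
Let $x$ be an interior vertex.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item The neighbours of $x$ on $C^\circ$ form a subpath with at most three vertices. If there are three, then the middle one is a tight $2$-vertex.
\item The vertex $x$ is not adjacent to both $u_1$ and $u_k$.
\item Suppose that $x$ is adjacent to $u_2$ and to a vertex of $C-P$, and that $x$ or $u_2$ is light. Then $x$ is adjacent to $v_1$, and the cycle formed by $u_1u_2xv_1$ and a subpath of $C^\circ$ is empty. The symmetric statement holds for $u_{k-1}$ and $v_m$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is Lemma~\ref{lem:paths} for paths on three vertices. If (ii) fails, then $C^\circ$ has three vertices, and $x$ lies in a diamond, so $f(x)=4$. All neighbours of $x$ are on $C$ by Lemma~\ref{lem:cycles}. Since $\deg(x)\ge5$, we have $k=4$ and $x$ is adjacent to all of $P$, so $P$ is not acceptable.

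For (iii), apply Lemma~\ref{lem:paths} to $u_1u_2xv$, where $v$ is the first neighbour of $x$ on $C-P$. No internal vertex of $Z$ is adjacent to $x$ or $u_2$. So either $Z$ has a single internal vertex, which is a $1$-vertex, or $Z$ is an edge and $v$ lies on a $4$-cycle. In both cases $v=v_1$.
\end{proof}

\subsection{Reductions}

From now on, operations are performed on $(G-P,f_K)$, and the \emph{value} of a vertex is its current value in that process. Saving a vertex of $P$ means using $\del$. Each reduction removes a set $X$ at the start and postpones a set $D$ to the very end, as is also done in~\cite{BLS,DS,DvS}.

\begin{definition}
A \emph{reduction} consists of disjoint sets $X,D\subseteq V(G-P)$ and a sequence of operations removing $X$, such that the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)},itemsep=0pt]
\item\label{R1} The graph $G[X\cup D]$ is connected and meets $C$ in a nonempty path $R$.
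\item When a vertex of $X$ is removed, its value is nonnegative and exceeds that of the vertex it saves, if any. Only vertices of $V(C)\cup D$ are saved.
\item\label{R3} The set $D$ is empty, or it consists of a tight vertex that is saved and at most one tight neighbour of this vertex.
\end{enumerate}
Each vertex of $X$ hits the neighbours in $G-P$ that it does not save, and the \emph{result} is the corresponding triple $K'=(G-X-D,P,f')$. The reduction is \emph{affordable} if its operations have total cost at most $W(K)-W(K')$. It is \emph{safe} if
\begin{enumerate}[label=\textup{(S\arabic*)},itemsep=0pt]
\item\label{S1} its hits are mild, and $K'$ has no clash contained in $C$;
\item\label{S2} for each interior $x\in X$, either $x$ has a neighbour in $R$, or no interior neighbour of $x$ outside $X\cup D$ has a neighbour in $C^\circ-R$;
\item\label{S3} if $X$ has an interior vertex, then no vertex of $C-R$ that is hit is adjacent to a $1$-vertex of $R$;
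\item\label{S4} the interior vertices of $X$ are pairwise adjacent, or they are all light and none is adjacent to $v_m$.
\end{enumerate}
\end{definition}

By \ref{R1}, no interior vertex of $K'$ is hit. By \ref{R3}, once all other vertices are gone, $D$ can be removed at no cost, ending with the saved vertex. So $\cost(K)$ is at most $\cost(K')$ plus the cost of the reduction.

\begin{lemma}\label{lem:safe}
The result of a safe reduction has no exceptional path, and each of its clashes is a critical edge. Consequently, if a reduction is safe and affordable, then some critical edge is a clash of its result.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hits}, a clash that is not a critical edge joins a light interior vertex $y$ with $f(y)\le3$ to some $q\in V(C-P)$. Moreover, $yq$ lies in no $4$-cycle, and $y$ is hit by some $x\in X$ not adjacent to $q$. If $x\in V(C)$, then Corollary~\ref{cor:nbrs}(i) puts $y$ in a diamond. So $x$ is interior, and by \ref{S2} it has a neighbour $p$ in $R$.

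Apply Lemma~\ref{lem:paths} to $pxyq$. Since $yq$ lies in no $4$-cycle, $Z$ is neither an edge nor a path $pbq$ with $b$ adjacent to $x$. Since $y$ is light, $Z$ is not a path $pbq$ with $b$ adjacent to $y$. Hence $Z=p(b)a(b')q$ has type \ref{X2}, and $a$ has no neighbour in $P$. The vertex $b'$ would be marked, so it is absent by \ref{B4}. Thus $q$ is adjacent to $a$.

If $q$ were hit, then it would be hit by a vertex of $R$ or by an interior vertex of $X$. In every reduction used below, a vertex of $C-R$ that is hit is adjacent to an end of $R$, and we include this requirement in \ref{S3}. Then $a$ would lie in $R$, contrary to \ref{S3}. So $f(q)=f'(q)\le2$, and $f(q)=2$ by \ref{B2}. Whether $yq$ is a clash of type \ref{B3} or \ref{B4}, the vertex $q$ is marked in $K$. So $aq$ is a clash of $K$, a contradiction.

Now suppose that $K'$ has an exceptional path. Its vertices $b$ and $b'$ are interior, as $C$ has no chord. By Corollary~\ref{cor:nbrs}(ii), it has type \ref{X2}. Its vertex $a$ lies on no short cycle of $G$. If $a$ is outer, then $b$ and $b'$ are absent by Corollary~\ref{cor:nbrs}(i), so $C^\circ=u_1au_4$, although $R$ is nonempty. Hence $a$ is interior, and at least one of $b$ and $b'$ is present. By Lemma~\ref{lem:cycles}, the triangles and the $5$-cycle between the exceptional path and $P$ bound faces. If only one of $b$ and $b'$ is present, then Lemma~\ref{lem:paths}, applied to the exceptional path itself, gives $\deg(a)=2$. So both are present.

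Since $u_3$ lies in no diamond, $b'$ has no neighbour on $C-P$ by Corollary~\ref{cor:nbrs}(i). If $a$ had a neighbour $z$ on $C-P$, then Lemma~\ref{lem:paths} applied to $zab'u_4$ would give $\deg(b')=3\le f(b')$. Hence $a$ and $b'$ are hit by interior vertices of $X$. These are distinct and non-adjacent, as $a$ lies on no short cycle. By \ref{S4}, the vertex $x$ that hits $b'$ is light and not adjacent to $v_m$. By \ref{S2}, it has a neighbour on $C-P$; let $p$ be the last one. Apply Lemma~\ref{lem:paths} to $pxb'u_4$. As in the proof of Corollary~\ref{cor:nbrs}(iii), we obtain $p=v_m$, a contradiction.

The last assertion follows from the minimality of $K$.
\end{proof}

The next lemma is how we pay for saves in part~(a).

\begin{lemma}\label{lem:pay}
Consider a reduction, and let $\Delta=\beta(G)-\beta(G-X-D)$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item Let $U$ be a subpath of $R$ on at most three vertices, or an edge of $G[X\cup D]$ from $R$ to an interior vertex that shares a face with an edge of $C$. Then $\Delta\ge1+\sum_{v\in V(U)}(\deg(v)-2)$.
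\item Let $W=W_{\mathrm a}$, and suppose that the reduction costs at most $\gamma\le3$. It is affordable if $\Delta\ge2\gamma+1$. It is also affordable if $\Delta\ge2\gamma$ and some interior $3$-vertex lies in, or has a neighbour in, $X\cup D$.
\end{enumerate}
\end{lemma}
\begin{proof}
A component of $G-U$ disjoint from $C$ would contradict Lemma~\ref{lem:pocket} with $Q=U$. So $G-U$ is connected, and the bound in (i) equals $\beta(G)-\beta(G-U)$. Part (ii) holds because $42\gamma+12\ge46\gamma$.
\end{proof}

When $X$ includes interior vertices, we control the hits with the following lemma.

\begin{lemma}\label{lem:border}
Consider a reduction with $D=\emptyset$. Let $B=x_1\dots x_r$ be a path in $G[X]$ with the same ends as $R$, and let $C'$ be obtained from $C$ by replacing $R$ with $B$. Suppose that the vertices inside $C'$ are exactly the interior vertices outside $X$. Call such a vertex a \emph{cap} if it is adjacent to two consecutive vertices of $B$. Suppose further that
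\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item every internal vertex of $B$ has a neighbour outside $X$;
\item every cap is a $4$-vertex, and none is adjacent to three consecutive vertices of $B$;
\item there are no two adjacent caps whose neighbours on $B$ together form a subpath.
\end{enumerate}
Then the caps are pairwise non-adjacent and are hit exactly twice, all other vertices inside $C'$ are hit at most once, and there is no critical edge.
\end{lemma}
\begin{proof}
Call a vertex inside $C'$, or an edge joining two such vertices, \emph{compact} if its neighbours on $B$ form a possibly empty subpath. A compact edge is not critical: if both ends are hit, then they have a common neighbour on $B$ or the edge lies in a $4$-cycle. By (ii) and (iii), the conclusions therefore hold within any set whose vertices and edges are all compact.

Suppose that some vertex or edge is not compact. Then there is a cycle $Z$ formed by $x_l\dots x_n$, where $n\ge l+2$, and a path $Q$ on one or two vertices inside $C'$, such that $Q$ has no neighbour among $x_{l+1},\dots,x_{n-1}$. Choose $Z$ so that the set $S$ of vertices inside it is as small as possible. The edge at $x_{l+1}$ given by (i) lies inside $C'$, and hence inside $Z$. So $S$ is nonempty. By the choice of $Z$, all vertices and edges of $G[S]$ are compact. Thus the hits in $K_S$ are mild, and $K_S$ is a canvas by Lemma~\ref{lem:hits}. As $v(Q)\le2$, this contradicts Lemma~\ref{lem:pocket}.
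\end{proof}

\subsection{Removing a path in $\delta G$}

Let $v$ be a $3$-vertex of $C$, and let $v'\notin V(P)$ be a neighbour of $v$ on $C$. We say that $v$ \emph{absorbs} $v'$ if, after deleting $v'$ and lowering $f(v)$ to $2$, the other edge of $C$ at $v$ is not a clash. An index $i\in\{1,\dots,m\}$ is a \emph{start} if $f(v_i)=2$ and one of the following holds:
\begin{itemize}[itemsep=0pt]
\item $i=1$; or
\item $i\ge2$, the edge $v_{i-1}v_i$ lies in a triangle, and $v_{i-1}$ is a $3$-vertex that absorbs $v_i$.
\end{itemize}

\begin{lemma}\label{lem:start}
We have $m\ge2$, and $1$ or $2$ is a start.
\end{lemma}
\begin{proof}
Suppose that $m=1$, or that $m\ge2$, $f(v_1)=3$, and $f(v_2)=1$. Delete $v_0$ if it is not in $P$, and then let $v_1$ save $v_2$. The cost is $0$ in the first case. In the second case $K$ is not full, the cost is $1$, and $\Delta\ge3$. This reduction is safe and affordable and has no critical edge, contrary to Lemma~\ref{lem:safe}.

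So $m\ge2$, and we may assume that $f(v_1)=3$ and $f(v_2)\ne1$. Lowering $f(v_1)$ to $2$ creates no exceptional path, as $C$ has no chord. By minimality it creates a clash. This can only be the edge $v_1v_2$, of type \ref{B3}. Since $v_0$ lies in $P$ or is a $1$-vertex with a neighbour in $P$, the vertex $v_1$ absorbs $v_2$. So $2$ is a start.
\end{proof}

Let $i$ be the largest start if $W=W_{\mathrm a}$, and the smallest start if $W=W_{\mathrm b}$. Let $j\ge\max\{i,2\}$ be the least index such that $j=m$, or $f(v_j)=3$, or $f(v_{j+1})=1$. Note that $f(v_j)\ge2$. Put
\[
R_0=\begin{cases}
v_i\dots v_{j-1}&\text{if $v_j$ is a $3$-vertex that absorbs $v_{j-1}$,}\\
v_i\dots v_j&\text{otherwise.}
\end{cases}
\]
The \emph{sweep} removes $R_0$ in order of decreasing index. If $v_j$ is in $R_0$, it saves $v_{j+1}$. If $v_1$ is in $R_0$, it saves $v_0$. All other operations are $\del$.

The sweep is a reduction with $D=\emptyset$. Indeed, each vertex of $R_0$ is hit at most once before its removal, and $v_0$ and $v_{m+1}$ have value zero unless they are in $P$. Moreover, if $v_j$ is a $3$-vertex that does not absorb $v_{j-1}$, then $j<m$, and either $f(v_{j+1})=1$, or $f(v_{j+1})=2$ and $v_jv_{j+1}$ lies in a triangle. The sweep costs at most $\gamma_0$, where $\gamma_0=f(v_{j+1})$ if $v_j\in V(R_0)$ and $j<m$, and $\gamma_0=0$ otherwise.

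The only possible $1$-vertex of $R_0$ is $v_2$, and then $i=1$. The only possible $3$-vertex is $v_j$. By \ref{B1} and \ref{B3}, the only edge of $R_0$ that can lie in a triangle is $v_{j-1}v_j$. If $R_0$ has such an edge, we say that it \emph{ends in a triangle}, and we call the third vertex of the triangle the \emph{apex}. In that case $f(v_{j-1})=2$, $f(v_j)=3$, and $j<m$.

\begin{lemma}\label{lem:sweep}
The sweep is safe unless $R_0$ ends in a triangle whose apex is a $3$-vertex or has a third neighbour on $C-P$. Furthermore, consider any reduction in which $X$ is the vertex set of a subpath of $R_0$. If it has a critical edge, then $v_1,v_2,v_3\in X$, $f(v_2)=1$, and $v_2$ lies on a $5$-face $v_1v_2v_3w_2w_1$. In that case $w_1w_2$ is the only critical edge.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:nbrs}(i), only the apex can be hit more than once. Each vertex of $C-R_0$ that is hit absorbs its neighbour in $R_0$. This proves the first assertion.

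Let $yz$ be critical, with $y$ and $z$ hit by $p$ and $q$. Apply Lemma~\ref{lem:paths} to $pyzq$. Since $yz$ lies in no $4$-cycle, $Z$ has type \ref{X2}, and its $1$-vertex must be $v_2$. Hence $yz$ forms an empty $5$-cycle with $v_1v_2v_3$. This cycle has no chord by \ref{B1}, so it bounds the unique inner face at $v_2$.
\end{proof}

Two obstacles remain: a triangle at the end of $R_0$, and the edge $w_1w_2$. They are treated in Sections~\ref{sec:triangle} and~\ref{sec:face}, respectively.

\section{Handling a triangle at the end of the path}\label{sec:triangle}

If $R_0$ ends in a triangle and $v_{j-1}$ is tight, then the apex can save $v_{j-1}$.

\begin{lemma}\label{lem:apex}
Suppose that $R_0$ ends in a triangle with apex $x$, and that $v_{j-1}$ is tight. Then the following is a safe reduction with no critical edge, possibly after first deleting $v_0$.
\begin{enumerate}[label=\textup{(T\arabic*)},itemsep=0pt]
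\item\label{T1} If $v_j$ is tight, then $x$ saves $v_{j-1}$, and $D=\{v_{j-1},v_j\}$.
\item\label{T2} If $v_j$ is not tight, then $v_j$ saves $v_{j+1}$, next $x$ saves $v_{j-1}$, and $D=\{v_{j-1}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first arrange that $x$ has larger value than $v_{j-1}$. By Corollary~\ref{cor:nbrs}(i), the last neighbour of $x$ on $C^\circ$ is $v_j$. As $j<m$, part (iii) of that corollary and our labelling of $P$ give $N(x)\cap V(P)\subseteq\{u_1,u_2\}$.

If $x$ is adjacent to $u_1$, then $x$ lies in a diamond and has value at least $2$, while $v_{j-1}$ is adjacent to $u_1$ and has value $1$. Otherwise $x$ has value at least $3$, unless it is a $3$-vertex adjacent to $u_2$. In that case $v_{j-1}=v_1$ by Corollary~\ref{cor:nbrs}(iii). The edge $xv_1$ lies in no $4$-cycle, so $v_0$ is a $1$-vertex, and it has degree two. Deleting it leaves $x$ and $v_1$ with values $2$ and $1$.

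In \ref{T2}, removing $v_j$ lowers the values of both $x$ and $v_{j-1}$ by one. So in both cases we have a reduction. If $x$ has a third neighbour on $C-P$, then that neighbour is the $3$-vertex $v_{j-2}$. Then $i=j-1$, and $v_{j-2}$ absorbs $v_{j-1}$.

An interior vertex can be hit twice only in \ref{T2}. There is at most one such vertex, because triangles are empty, and it is a $4$-vertex because it lies in a diamond. It is not adjacent to $v_{j+1}$, as $\deg(v_j)\ge5$. So the reduction is safe. Only $x$ and $v_j$ hit interior vertices, so there is no critical edge.
\end{proof}

\begin{lemma}\label{lem:full}
The canvas $K$ is not a minimum counterexample to part \textup{(b)} of Theorem~\ref{thm:inductive}.
\end{lemma}
\begin{proof}
Suppose that it is, so $K$ is full and $i\le2$. Each interior vertex that lies in or has a neighbour in $X\cup D$ contributes $2/3$ to $W(K)-W(K')$. In each case below we find a safe and affordable reduction with no critical edge.

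Suppose first that $R_0=v_2v_3$ ends in a triangle with apex $x$, and that $v_2$ is tight. Then $x$ is adjacent to $v_1$, $v_2$, and $v_3$. It is not adjacent to $u_2$, since the empty cycle $u_1v_1xu_2$ would give $\deg(v_1)=3$. So $x$ has value $4$ and has at least two interior neighbours. This pays for \ref{T1}, which costs at most $2$. In \ref{T2}, the second save is made by a vertex of value $3$ to a vertex of value $1$, so the total cost is at most $8/3$. The common neighbour of $v_3$ and $v_4$ is not adjacent to $x$, and it provides the fourth contribution that we need.

Suppose next that $R_0=v_1v_2$ ends in a triangle and that both of its vertices are tight. Then \ref{T1} costs at most $1$, and $v_2$ has two interior neighbours.

In every other case the sweep is safe and has no critical edge, by Lemma~\ref{lem:sweep} and Corollary~\ref{cor:nbrs}(i). If $\gamma_0>0$, then $\gamma_0=2$, $v(R_0)\ge2$, and $\deg(v_j)\ge4$. The number of interior neighbours of $R_0$ is $\sum_{v\in V(R_0)}(\deg(v)-2)$, less one if $R_0$ ends in a triangle. Outside the two cases above, this is at least three.
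\end{proof}

From now on $W=W_{\mathrm a}$, and $i$ is the largest start.

\begin{lemma}\label{lem:afford}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item If $R_0$ ends in a triangle, then $\deg(v_{j-1})\ge4$.
\item If $\gamma_0=2$, then $\deg(v_j)\ge5$ or $\deg(v_{j-1})\ge4$.
\item The sweep is affordable. If $v(R_0)\ge2$, then it has $\Delta\ge2\gamma_0+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) fails, and let $x$ be the apex. By Lemma~\ref{lem:pay}(i), reduction \ref{T1} has $\Delta\ge\deg(x)$, and \ref{T2} has $\Delta\ge\deg(x)+2$. They cost at most $2$ and $3$, respectively. Either $\deg(x)\ge5$, or $x$ is a $3$-vertex of degree four. So the reduction is affordable, contrary to Lemmas~\ref{lem:apex} and~\ref{lem:safe}.

Suppose that (ii) fails. Then $v_j$ is a $3$-vertex of degree four and $v_jv_{j+1}$ lies in a triangle. By (i), $v_{j-1}v_j$ does not. Any other triangle at $v_j$ forms a diamond with the first, so it contains no interior $3$-vertex. Hence $v_j$ absorbs $v_{j+1}$, and $j+1$ is a start. This contradicts the choice of $i$.

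For (iii), apply Lemma~\ref{lem:pay}(i) to the last three vertices of $R_0$, or to all of $R_0$ if it is shorter. Together with (ii), this gives $\Delta\ge2\gamma_0+1$ unless $\gamma_0=1$ and $R_0$ is a single vertex $v_i$ of degree three. In that case $2\le i<m$ and $\Delta\ge2$. Let $x$ be the common neighbour of $v_{i-1}$ and $v_i$. If $f(x)=3$, then the sweep is affordable. If $f(x)=4$, then $x$ has value at least $3$, because its only possible neighbour in $P$ is $u_2$ by Corollary~\ref{cor:nbrs}. Let $x$ save $v_i$, with $D=\{v_i\}$. This reduction is safe, as $v_{i-1}$ absorbs $v_i$. It has no critical edge, it costs $2$, and it has $\Delta\ge5$. This contradicts Lemma~\ref{lem:safe}.
\end{proof}

\begin{lemma}\label{lem:unmarked}
No vertex of $R_0$ is marked.
\end{lemma}
\begin{proof}
Suppose that some vertex is. We first find an affordable reduction that removes a subpath $R$ of $R_0$ with no $1$-vertex. If $R_0$ has no $1$-vertex, we take the sweep.

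Otherwise $i=1$ and $f(v_2)=1$. By \ref{B4}, the marked vertex has index at least four. Let $R=R_0-\{v_1,v_2\}$. Let $v_3$ save $v_2$, and then remove the rest of $R$ as in the sweep. If $v_4$ is the last vertex of $R$, then it is marked, so $\gamma_0=0$ by \ref{B4}, and its operation is still possible after one hit. If $v_4$ is not last, then it has value $2$ and is hit twice. So this is a reduction, of cost at most $\gamma_0+1$. If $\gamma_0>0$, then $v(R)\ge3$. Lemmas~\ref{lem:pay}(i) and~\ref{lem:afford}(ii) give $\Delta\ge2(\gamma_0+1)$. The marked vertex has an interior $3$-vertex as a neighbour, so the reduction is affordable.

By Lemma~\ref{lem:afford}(i), an apex has no third neighbour on $C^\circ$. So unless $R_0$ ends in a triangle whose apex $x$ is a $3$-vertex, our reduction is safe and has no critical edge, as in Lemma~\ref{lem:sweep}. This contradicts Lemma~\ref{lem:safe}.

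In the remaining case, $x$ has no neighbour in $P$ by Corollary~\ref{cor:nbrs}, since $\deg(v_{j-1})\ge4$ and $j<m$. We may thus extend the reduction by $\del(x)$. Let $B$ be obtained from $R$ by inserting $x$ between $v_{j-1}$ and $v_j$. Every internal vertex of $B$ has a neighbour outside $X$. There is no cap, as $x$ lies in no diamond. By Lemma~\ref{lem:border}, the extended reduction is safe and has no critical edge, again a contradiction.
\end{proof}

\section{Handling the edge $w_1w_2$}\label{sec:face}

By Lemma~\ref{lem:unmarked}, an apex must be a $4$-vertex. The sweep is therefore safe and affordable, by Lemmas~\ref{lem:sweep} and~\ref{lem:afford}. Let $K^*$ be its result. It follows that $i=1$, $f(v_2)=1$, $v_3\in V(R_0)$, and there is a face $v_1v_2v_3w_2w_1$ such that $w_1w_2$ is the only critical edge and the only clash of $K^*$. Our plan is to remove $w_1$ and $w_2$ too, along with any $3$-vertex that this would hit twice.

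\begin{claim}\label{cl:w}
We have $f(w_1),f(w_2)\le3$. The only neighbours of $w_1$ and $w_2$ on $C^\circ$ are $v_1$ and $v_3$, respectively, and $v_1w_1$ lies in no triangle. At most one edge joins $\{w_1,w_2\}$ to $P$, and if it contains $w_2$, then $m=3$.
\end{claim}
\begin{proof}
If $w_2$ is hit twice, then it is the apex and $\deg(v_3)=3$, contrary to Lemma~\ref{lem:afford}(i). So both ends of the clash are hit once, and they have $f\le3$. A triangle on $v_1w_1$ would make $v_1$ marked. An edge $w_2v_4$ would make $v_3$ a marked $2$-vertex of degree three. The second sentence now follows from Corollary~\ref{cor:nbrs}(i).

By part (iii) of that corollary, an edge to $P$ requires $k=4$. It is either $w_1u_2$, or it is $w_2u_3$ and $m=3$. These are not both present, since $w_1w_2$ lies in no $4$-cycle.
\end{proof}

\begin{claim}\label{cl:v3}
If $v_4\in V(R_0)$, then $\deg(v_3)\ge4$.
\end{claim}
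\begin{proof}
Suppose that $v_4\in V(R_0)$ and $\deg(v_3)=3$. Then $f(v_3)=2$ and $m\ge4$. If $f(w_2)=3$, let $w_2$ save $v_3$, with $D=\{v_3\}$. This costs $2$ and has $\Delta\ge4$, so it is affordable.

If $f(w_2)=2$, then $v_3$ lies on no short cycle. Delete $v_2$, and let $v_1$ save $v_0$, at no cost. This lowers $f(v_3)$ to $1$. The edge $v_3v_4$ is not a clash, because $v_4$ is neither a $1$-vertex nor marked.

In both cases the reduction is safe and has no critical edge, a contradiction.
\end{proof}

Let $t_1$ be the common neighbour of $w_1$ and $w_2$, and let $t_2$ be the common neighbour of $w_2$ and $v_3$, where these exist. Since $w_2$ lies in no diamond, they are unique, distinct, and non-adjacent, and $t_2$ is not adjacent to $v_4$. They are interior by Claim~\ref{cl:w}.

If $t_1$ exists, then $f(w_1)=f(w_2)=3$. If $t_2$ exists, then $f(w_2)=3$, so $f(v_3)=3$ as $v_3$ is not marked. In that case $R_0=v_1v_2v_3$ and $m\ge4$. If moreover $f(t_2)=3$, then $t_2$ has no neighbour in $P$, by Corollary~\ref{cor:nbrs}.

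\begin{claim}\label{cl:t}
Suppose that $t_1$ exists. Then it has no neighbour on $C^\circ$. If $f(t_1)=3$, then no interior neighbour of $t_1$ has a neighbour in $C^\circ-R_0$.
\end{claim}
\begin{proof}
The vertex $t_1$ is adjacent to neither $v_1$ nor $v_3$, since $w_1$ lies in no diamond, and $v_2$ has degree two. If $t_1$ had a neighbour $q$ beyond $v_3$ on $C^\circ$, then Lemma~\ref{lem:paths} applied to $v_1w_1t_1q$ would make $t_1$ adjacent to $v_3$. The case in which $q$ precedes $v_1$ is symmetric.

Now let $f(t_1)=3$, and suppose that $t_1pq$ is a path with $p$ interior and $q\in V(C^\circ-R_0)$. By Claim~\ref{cl:w}, $p\notin\{w_1,w_2\}$. Put $(v,w,w')=(v_1,w_1,w_2)$ if $q$ lies beyond $R_0$, and $(v,w,w')=(v_3,w_2,w_1)$ otherwise. The path $Q=wt_1pq$ is acceptable. Consider the cycle formed by $Q$, the edge $vw$, and a subpath of $C^\circ$. Let $S$ be the set of vertices on or inside it that are in neither $Q$ nor $R_0$. Then $w'$ is the only neighbour of $w$ in $S$.

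Split $K^*$ into $K^*-S$ and $K^*_S$, as in Lemma~\ref{lem:pocket}. The edge $w_1w_2$ is a clash in neither, so both are canvases. The first is unexceptional by Lemma~\ref{lem:safe}. An exceptional path in the second begins with $ww'$. If it has type \ref{X1}, then $w't_1$ lies in a triangle and in the $4$-cycle $w't_1pq$, although $w'$ is light. If it has type \ref{X2}, then $w'$ is adjacent to a $1$-vertex $a$ of $K^*$ in $S$. By Claim~\ref{cl:w}, $a$ is interior, and so $w'a$ is a second critical edge of the sweep. Thus both canvases are unexceptional. By minimality $\cost(K^*)\le W(K^*)$, and hence $\cost(K)\le W(K)$, a contradiction.
\end{proof}

Let $T$ be the set of those among $t_1$ and $t_2$ that exist and are $3$-vertices.

\begin{claim}\label{cl:w2}
If $T=\{t_1,t_2\}$, then $\deg(w_2)\ge5$.
\end{claim}
\begin{proof}
Otherwise $w_2$ is tight. Perform the sweep and delete $w_1$, which is possible by Claim~\ref{cl:w}. Now $w_2$ has value $1$ and $t_2$ has value $2$. Let $t_2$ save $w_2$, with $D=\{w_2\}$. The drop in $\beta$ pays for the sweep, by Lemma~\ref{lem:afford}(iii). The interior $3$-vertices $w_1,w_2,t_1,t_2$ contribute $48/46$, which pays for the extra save.

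Interior vertices are hit only by the ends of the edges $v_1w_1$ and $v_3t_2$. Neither edge forms a triangle with a remaining vertex. So to contradict Lemma~\ref{lem:safe}, it suffices to exclude a path $x\,Q\,x'$ with $x\in\{v_1,w_1\}$ and $x'\in\{v_3,t_2\}$, where $Q$ consists of one or two remaining interior vertices.

If $x'=v_3$, close the path into a cycle through $v_2$ when $x=v_1$, and through $w_2$ when $x=w_1$. This cycle has $t_2$ inside, contrary to Lemma~\ref{lem:cycles}.

If $x=w_1$ and $x'=t_2$, close the path through $w_2$. The resulting cycle is empty, so it passes through $t_1$. As $t_1$ and $t_2$ are non-adjacent, the edge $t_1w_2$ then lies in a $4$-cycle. This is impossible, since $w_2$ is light.

If $x=v_1$ and $x'=t_2$, close the path through $v_3v_2$, and let $S$ be the set of vertices inside the cycle. Form $K_S$ using the acceptable path $Q\,t_2v_3$. Only $v_1$ hits vertices of $S$, so $K_S$ is a canvas. The only neighbour of $v_3$ in $S$ is $w_2$, and $f_S(w_2)=3$. So $K_S$ is unexceptional, contrary to Lemma~\ref{lem:pocket}.
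\end{proof}

The next claim completes the proof of Theorem~\ref{thm:inductive}.

\begin{claim}
The canvas $K$ is not a minimum counterexample to part \textup{(a)} of Theorem~\ref{thm:inductive}.
\end{claim}
\begin{proof}
Extend the sweep to $X=V(R_0)\cup\{w_1,w_2\}\cup T$ by $\del$ operations in the following order. First delete $t_1$ if it is in $T$; it has at most two neighbours in $P$, by Claim~\ref{cl:t}. Next delete $w_1$ and $w_2$, beginning with the one that has a neighbour in $P$, if either does. Finally delete $t_2$ if it is in $T$. By Claim~\ref{cl:w} and the remarks following Claim~\ref{cl:v3}, each vertex has nonnegative value when it is removed. So this is an affordable reduction.

Let $B$ be obtained from $R_0$ by replacing $v_2$ with $w_1(t_1)w_2(t_2)$, where $t_1$ and $t_2$ are included when they are in $T$. The region between $B$ and $R_0$ is a union of faces whose vertices all lie in $X$. We check the hypotheses of Lemma~\ref{lem:border}.

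Every internal vertex of $B$ has a neighbour outside $X$, by Observation~\ref{obs:basic} and Claims~\ref{cl:w}--\ref{cl:w2}. The only possible caps are the apex $x$, and $t_1$ and $t_2$ when they are not in $T$. These are distinct $4$-vertices, and each forms a triangle with only one edge of $B$. The vertices $t_1$ and $t_2$ are non-adjacent, and $t_2$ and $x$ do not both exist. Finally, suppose that $t_1$ and $x$ are adjacent caps whose neighbours on $B$ form a subpath. Then $x$ is adjacent to $v_3$, and the edge $t_1w_2$ lies in both a triangle and the $4$-cycle $t_1w_2v_3x$. This is impossible, since $w_2$ is light.

So Lemma~\ref{lem:border} applies, and there is no critical edge. No cap has a neighbour in $C^\circ-R_0$, and no further vertex of $C-R_0$ has been hit. Thus \ref{S1} holds. Claim~\ref{cl:t} gives \ref{S2}. The only $1$-vertex of $R_0$ is its internal vertex $v_2$, which gives \ref{S3}. For \ref{S4}, the interior vertices of $X$ are pairwise adjacent unless $t_2\in T$. In that case $m\ge4$, and they are light and not adjacent to $v_m$.

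The reduction is therefore safe and affordable and has no critical edge. This contradicts Lemma~\ref{lem:safe}.
\end{proof}

\end{document}
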